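# On optimal hysteretic refraction strategies in Lévy models with switching costs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Running a machine or a server at one of two rates, with a fixed charge for each change, is a classical problem of inventory and queueing theory. The usual rule raises the drift when the stock falls to a level $s$ and lowers it when the stock reaches a level $S$. In models with jumps, its optimality has been known only in special cases.

We study the discounted problem for a Lévy process and a convex running cost, with or without reflection at zero. An $(s,S)$ rule is shown to be optimal from every initial state when the Lévy measure is unimodal about zero. Without reflection, this condition is also necessary if the conclusion is to hold for all rates and costs.

When all jumps have the same sign, their law may be arbitrary, provided we leave out initial states that the rule itself never visits. This covers the M/G/1 queue with two service speeds and general service times.

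## 1. Introduction

Many storage systems can be run at two rates: a machine produces or idles, and a server is slow or fast. If the rate can be changed for free, a single threshold suffices. The stock is then a refracted process (Kyprianou and Loeffen, 2010), and this is optimal for convex costs in wide generality (Hernández-Hernández et al., 2016; Noba et al., 2025).

When each change has a cost, the standard remedy is hysteresis, with one level for switching on and another for switching off. Such rules were analysed by Tijms (1977) for the M/G/1 workload, by Doshi et al. (1978) and Graves and Keilson (1981) for compound Poisson demand, and by Bekker (2009) for Lévy input. These works take the form of the rule as given.

Optimality among all strategies is known in Brownian models (Rath, 1977; Chernoff and Petkau, 1978; Doshi, 1978; Wu and Chao, 2014) and for the M/M/1 queue (Lu and Serfozo, 1984). For jumps of general size, the closest results concern average costs and compound Poisson noise of one sign. Feinberg and Kella (2002) treat a queue whose slow rate is zero. Van Foreest and Wijngaard (2014) treat production with backlog; see also Germs and Van Foreest (2014). On the other hand, Azcue et al. (2023) show that the two-level rule can fail in a model with finite capacity and forced shutdowns.

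To our knowledge, it has remained open for which Lévy processes hysteresis solves the discounted problem. There are two obstacles. The value functions are not convex, and a jump can carry the stock from one region of the strategy into another. Yamazaki (2016) discusses the second obstacle for two-parameter strategies in general.

Our setting resembles that of Avanzi et al. (2017). They pay dividends through two channels with different unit prices, one of them limited in rate. The optimal strategy has layers, whose boundaries are the points where the slope of the value function crosses these prices. Our problem has only one channel, but the fixed charges split its price into two, $p_0<p_1$. The machine is switched on only where the slope is at most $p_0$, and off only where it is at least $p_1$.

In their problem, concavity puts the layers in order. Here we show that convexity survives layer by layer. The slope of the on-mode value $v_1$ is monotone in the low layer, and the slope of the off-mode value $v_0$ is monotone in the high layer. For unimodal jumps these two facts yield
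$$v_0'(x)\le v_1'(y),\qquad x\le y,$$
which takes the place of convexity. The proof also uses doubling of variables (Crandall et al., 1992), and a coupling that plays the role of Scarf's (1960) $K$-convexity.

Sections 2 and 3 set up the problem and the candidate strategy. Section 4 locates the switching levels in smooth models. Section 5 removes the smoothness and proves optimality for unimodal jumps (Theorem 5.1) and one-sided jumps (Theorem 5.2). Section 6 shows that unimodality is sharp (Theorem 6.1), and Section 7 lists what remains open.

## 2. Model

### 2.1. Stock model

Let $X$ be a Lévy process with respect to a filtration satisfying the usual conditions, with $X_0=0$ and Lévy measure $\Pi$. We call $\Pi$ *unimodal* if it has a density $\nu$ that is nondecreasing on $(-\infty,0)$ and nonincreasing on $(0,\infty)$. Equivalently, both tails of $\Pi$ are convex. This holds for Brownian motion, hyperexponential jump diffusions and all self-decomposable processes, including the variance gamma, NIG and CGMY processes.

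The system is in mode $I_t\in\{0,1\}$, called off and on. Given $\delta>0$ and $x\in\mathbb R$, put
$$Z_t=x+X_t+\delta\int_0^t I_r\,dr .$$
We consider two models for the stock $U$:

- **(F)** the free model, $U=Z$;
- **(R)** the reflected model, $U=Z+L$, where $L_t=\sup_{r\le t}(-Z_r)^+$.

In (R), a negative initial value has the same effect as $x=0$.

### 2.2. Introduction of switching costs

A strategy $\pi$ is a nondecreasing sequence of stopping times $\tau_k\to\infty$ at which the mode flips. The value $\infty$ is allowed. Leaving mode $i$ costs $K_i\ge0$, and we assume $K:=K_0+K_1>0$. Fix $q>0$ and $c\in\mathbb R$. If $i_k$ is the mode left at $\tau_k$, the cost from the initial state $(x,i)$ is
$$v_{i,\pi}(x)=\mathbb E\Big[\int_0^\infty e^{-qt}\big(f(U_t)+cI_t\big)dt+\sum_k e^{-q\tau_k}K_{i_k}\Big].$$
The value functions are $v_i=\inf_\pi v_{i,\pi}$.

Throughout, $f:\mathbb R\to[0,\infty)$ is convex, and for some $m\ge1$ we have $f(x)\le C(1+|x|^m)$ and $\mathbb E|X_1|^m<\infty$. In (R), $f$ is also nondecreasing and constant on $(-\infty,0]$.

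**Remark 2.1.** Model (R) includes lost sales. By integration by parts, a charge $k\ge0$ per unit of $L$ amounts to replacing $f$ by $f+qkx^+$ and $c$ by $c-k\delta$, up to a term that does not depend on the strategy.

## 3. The hysteretic $(s,S)$ strategy

### 3.1. Definition of the $(s,S)$ strategy

Let $-\infty\le s\le S\le\infty$, with $s<S$ if either is finite. The $(s,S)$ *strategy* switches on whenever the mode is off and $U\le s$. It switches off whenever the mode is on and $U\ge S$. Infinite levels describe rules that never use, or always use, one of the two switches.

### 3.2. Expected present value of costs

Let $U^i$ be the stock when the mode is kept at $i$. Define
$$\Delta=v_1-v_0,\qquad \mathcal D_i=\{v_i=K_i+v_{1-i}\},$$
$$M^i_t=\int_0^te^{-qr}\big(f(U^i_r)+ci\big)dr+e^{-qt}v_i(U^i_t).$$
Switching at once is allowed, so $-K_0\le\Delta\le K_1$. The sets $\mathcal D_0=\{\Delta=-K_0\}$ and $\mathcal D_1=\{\Delta=K_1\}$ are therefore disjoint.

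We use the optimal stopping theorem for Feller processes in the following form (Peskir and Shiryaev, 2006, Section 2.2). Suppose that the costs and the value function are continuous, and that the discounted costs have an integrable supremum. Then the discounted value plus the accrued cost is a submartingale. It is a martingale until the first entry into the set where the value equals the stopping cost, and this entry time is optimal.

**Lemma 3.1.** *The functions $v_i$ are continuous and do not depend on the filtration. The process $M^i$ is a submartingale with integrable supremum, and it is a martingale until $U^i$ enters $\mathcal D_i$. Every strategy satisfies $v_{i,\pi}(x)\ge\mathbb E M^i_{\tau_1}$.*

*Proof.* This is the standard iterated stopping argument (see Øksendal and Sulem, 2007). Every controlled path satisfies
$$|U_t|\le2\Big(|x|+\delta t+\sup_{r\le t}|X_r|\Big).\tag{3.1}$$
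Two paths that use the same strategy from $x$ and $x'$ stay within $|x-x'|$ of each other. Hence the running costs are locally Lipschitz in $x$ and of order $1+|x|^m$, uniformly in $\pi$. This gives the continuity and integrability needed below.

Let $u_i^k$ be the least cost with at most $k$ switches. The stopping theorem and induction give
$$u_i^{k+1}(x)=\inf_\tau\mathbb E\Big[\int_0^\tau e^{-qt}\big(f(U^i_t)+ci\big)dt+e^{-q\tau}\big(K_i+u^k_{1-i}(U^i_\tau)\big)\Big].$$
These Markovian values do not depend on the filtration. Truncating a strategy after $k$ switches and using (3.1) shows that $u_i^k\downarrow v_i$. So $(v_0,v_1)$ solves the same equation, and the stopping theorem gives the claims about $M^i$. The last claim follows by applying the submartingale inequality between successive switches. ∎

### 3.3. Verification lemma

**Lemma 3.2.** *Let $E_0,E_1$ be disjoint closed sets, let $\rho_i$ be the first entry time of $U^i$ into $E_i$, and let $G$ be a set of states. Suppose that for every $(x,i)\in G$:*

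1. *$\mathbb EM^i_{\rho_i}=v_i(x)$;*
2. *on $\{\rho_i<\infty\}$, we have $U^i_{\rho_i}\in\mathcal D_i$ and $(U^i_{\rho_i},1-i)\in G$.*

*Then leaving mode $i$ whenever $U\in E_i$ is optimal from every state in $G$. In particular, the choice $E_i=\mathcal D_i$ is optimal from every state.*

*Proof.* By the strong Markov property, $v_i(x)$ equals the expected cost up to and including the $k$-th switch, plus the expected discounted value of the state then reached. The running cost and the values are bounded below. So the expected total switching cost is finite, and $\tau_k\to\infty$. Letting $k\to\infty$ shows that the strategy costs at most $v_i(x)$. ∎

## 4. Optimal switching levels in regular models

In this section we work in a *regular model*. This means the following.

- $X$ is the sum of a drift $\mu t$, a Brownian motion with variance $\sigma^2>0$, and a compound Poisson process with integrable jumps.
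- $f\ge0$ is smooth and convex, with $f'$ and $f''$ bounded.
- $U_t=Z_t+\int_0^tb(U_r)\,dr$, where one of two cases holds. Either $b=0$, or $b$ is smooth, convex, nonincreasing and zero on $[0,\infty)$, with $b'$ and $b''$ bounded. In the second case $f$ is nondecreasing and constant near $-\infty$.

The drift $b$ will approximate the reflection. Lemmas 3.1 and 3.2 hold in regular models with the same proofs. The generator in mode $i$ is
$$\mathcal L_ig=\tfrac{\sigma^2}2g''+(\mu+b+i\delta)g'+\int\big(g(\cdot+z)-g\big)\Pi(dz).$$
Put $\ell_\pm=f'(\pm\infty)/q$ and $F(x,a)=f'(x)+(b'(x)-q)a$. Since $\ell_-=0$ when $b\ne0$,
$$F(x_1,a_1)<F(x_2,a_2)\quad\text{whenever }x_1\le x_2\text{ and }a_1>a_2\ge\ell_-.\tag{4.1}$$
The two prices that define the layers are
$$p_0=-\frac{c+qK_0}{\delta}\;<\;p_1=\frac{qK_1-c}{\delta}.$$

### 4.1. Smooth fit conditions

**Lemma 4.1.** *The functions $v_i$ are $C^1$, and $w_i:=v_i'$ has the following properties.*

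*(a) $\ell_-\le w_i\le\ell_+$, and $w_i(x)\to\ell_\pm$ as $x\to\pm\infty$.*

*(b) Outside $\mathcal D_i$, the function $w_i$ is $C^2$ and $\mathcal L_iw_i(x)+F(x,w_i(x))=0$.*

*(c) $w_0=w_1\le p_0$ on $\mathcal D_0$, and $w_0=w_1\ge p_1$ on $\mathcal D_1$.*

*Proof.* Fix a strategy of finite cost. Then $\xi_t:=\partial_xU_t=\exp\int_0^tb'(U_r)dr$ lies in $[e^{-\|b'\|t},1]$, and $|\partial_x\xi_t|\le t\|b''\|$. Therefore
$$v_{i,\pi}'(x)=\mathbb E\int_0^\infty e^{-qt}f'(U_t)\xi_t\,dt\in[\ell_-,\ell_+],$$
and $|v_{i,\pi}''|$ is bounded uniformly in $\pi$. By dominated convergence, $v_{i,\pi}'(x)\to\ell_\pm$ as $x\to\pm\infty$, uniformly in $\pi$. So $v_i$ is Lipschitz and semiconcave, and (a) will follow once $v_i$ is differentiable.

Suppose that a Lipschitz function $\phi\ge v_i$ is $C^2$ near $x$ and equals $v_i$ at $x$. Dynkin's formula and the submartingale property give
$$(\mathcal L_i-q)\phi(x)+f(x)+ci\ge0.\tag{4.2}$$
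If $v_i'(x-)>v_i'(x+)$, we can choose such a $\phi\le v_i+1$ with $\phi'(x)$ fixed and $\phi''(x)$ as negative as we like. This contradicts (4.2), because $\sigma>0$ and $\Pi$ is finite. So $v_i$ is differentiable and, being semiconcave, it is $C^1$.

Now take a bounded interval whose closure misses $\mathcal D_i$. Stop the martingale $M^i$ at the first jump or the first exit from the interval. This shows that $v_i$ coincides there with the solution $u$ of
$$\tfrac{\sigma^2}2u''+(\mu+b+i\delta)u'-(q+\Pi(\mathbb R))u=-f-ci-\int v_i(\cdot+z)\Pi(dz)$$
that has the same endpoint values. The right side is $C^1$. Thus, outside $\mathcal D_i$, the function $v_i$ is $C^3$ and $(\mathcal L_i-q)v_i+f+ci=0$. Differentiating gives (b). The same equation also gives
$$\begin{aligned}(\mathcal L_0-q)(v_1+K_0)+f&=\delta(p_0-w_1)&&\text{outside }\mathcal D_1,\\(\mathcal L_1-q)(v_0+K_1)+f+c&=\delta(w_0-p_1)&&\text{outside }\mathcal D_0.\end{aligned}\tag{4.3}$$
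On $\mathcal D_i$ the function $\Delta$ is extremal, so $w_0=w_1$ there. Applying (4.2) with $\phi=v_{1-i}+K_i$ and using (4.3) completes (c). ∎

### 4.2. Monotonicity within the layers

**Lemma 4.2.** *(i) Let $\mathcal D_1\cap(-\infty,y]=\varnothing$. Suppose that either*

- *$\Pi$ is unimodal and $w_1\ge w_1(y)$ on $[y,\infty)$, or*
- *$\Pi(0,\infty)=0$ and $w_1\ge w_1(y)$ on some interval $[y,y+\varepsilon]$.*

*Then $w_1$ is nondecreasing on $(-\infty,y]$.*

*(ii) Let $\mathcal D_0\cap[y,\infty)=\varnothing$. Suppose that either*

- *$\Pi$ is unimodal and $w_0\le w_0(y)$ on $(-\infty,y]$, or*
- *$\Pi(-\infty,0)=0$ and $w_0\le w_0(y)$ on some interval $[y-\varepsilon,y]$.*

*Then $w_0$ is nondecreasing on $[y,\infty)$.*

*Proof.* (i) Suppose not. By Lemma 4.1(a), $w_1(x_1)-w_1(x_2)$ attains a positive maximum over $x_1\le x_2\le y$. Fix a maximising pair and put $a_j=w_1(x_j)$.

Then $w_1\le a_1$ on $(-\infty,x_2]$ and $w_1\ge a_2$ on $[x_1,y]$. By hypothesis, the second bound extends to $[x_1,\infty)$, or to $[x_1,y+\varepsilon]$ if there are no positive jumps. So $x_1$ is a local maximum and $x_2$ is a local minimum. Hence $w_1'(x_j)=0$ and $w_1''(x_1)\le0\le w_1''(x_2)$.

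For $z<0$, the pair $(x_1+z,x_2+z)$ competes in the maximisation, so
$$w_1(x_1+z)-a_1\le w_1(x_2+z)-a_2 .$$
For the positive jumps, if there are any, the two bounds on $w_1$ and the monotonicity of $\nu$ give
$$\begin{aligned}\int_{x_1}^\infty(w_1(u)-a_1)\nu(u-x_1)\,du&\le\int_{x_2}^\infty(w_1(u)-a_2)\nu(u-x_1)\,du\\&\le\int_{x_2}^\infty(w_1(u)-a_2)\nu(u-x_2)\,du.\end{aligned}$$
Therefore $\mathcal L_1w_1(x_1)\le\mathcal L_1w_1(x_2)$. Neither point lies in $\mathcal D_1$, so Lemma 4.1(b) gives $F(x_1,a_1)\ge F(x_2,a_2)$. This contradicts (4.1).

(ii) Maximise $w_0(x_1)-w_0(x_2)$ over $y\le x_1\le x_2$ and argue in the same way, with $a_j=w_0(x_j)$. The positive jumps are now handled by translating the pair. For the negative jumps,
$$\begin{aligned}\int_{-\infty}^{x_1}(w_0(u)-a_1)\nu(u-x_1)\,du&\le\int_{-\infty}^{x_1}(w_0(u)-a_1)\nu(u-x_2)\,du\\&\le\int_{-\infty}^{x_2}(w_0(u)-a_2)\nu(u-x_2)\,du.\end{aligned}$$
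Again (4.1) is contradicted. ∎

**Lemma 4.3.** *If $\Pi$ is unimodal, then $w_0(x)\le w_1(y)$ for all $x\le y$. In particular, $\Delta$ is nondecreasing.*

*Proof.* Suppose not. By Lemma 4.1(a), $w_0(x)-w_1(y)$ attains a positive maximum over $x\le y$. At a maximising pair,
$$w_0\le w_0(x)\text{ on }(-\infty,y],\qquad w_1\ge w_1(y)\text{ on }[x,\infty).\tag{4.4}$$

*Case 1: $x\in\mathcal D_0$.* By (4.4) and Lemma 4.1(c), $w_0\le p_0<p_1$ on $(-\infty,y]$. So this half-line misses $\mathcal D_1$. Lemma 4.2(i) gives $w_0(x)=w_1(x)\le w_1(y)$, a contradiction.

*Case 2: $y\in\mathcal D_1$.* Now $w_1\ge p_1>p_0$ on $[x,\infty)$, so this half-line misses $\mathcal D_0$. Lemma 4.2(ii), applied at $x$, gives $w_0(x)\le w_0(y)=w_1(y)$, a contradiction.

*Case 3: $x\notin\mathcal D_0$ and $y\notin\mathcal D_1$.* The function $z\mapsto w_0(x+z)-w_1(y+z)$ is maximal at $0$. So the second-order term and the jump term of $\mathcal L_0w_0(x)-\mathcal L_1w_1(y)$ are nonpositive, and $w_0'(x)=w_1'(y)$. If $x<y$, both derivatives vanish by (4.4). If $x=y$, they are nonnegative by (4.4), and the drift terms contribute $-\delta w_1'(y)\le0$.

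In either event $\mathcal L_0w_0(x)\le\mathcal L_1w_1(y)$. Thus $F(x,w_0(x))\ge F(y,w_1(y))$, contrary to (4.1). ∎

### 4.3. Switching levels for one-sided jumps

The next lemma makes no assumption on the shape of $\Pi$.

**Lemma 4.4.** *Every point of $\mathcal D_0$ lies to the left of every point of $\mathcal D_1$.*

*Proof.* Suppose that $x<y$, with $x\in\mathcal D_1$ and $y\in\mathcal D_0$. Then $\Delta(x)-\Delta(y)=K$. Let $A$ and $B$ be the optimal paths of Lemma 3.2 from $(y,1)$ and $(x,0)$, driven by the same noise. Neither switches during some initial random interval.

Let $A'$ start at $x$ and copy the modes of $A$. Let $B'$ start at $y$ and copy the modes of $B$. The process $A'-B$ is continuous, starts at zero and is initially increasing. Hence $\tau=\inf\{t>0:A'_t=B_t\}$ is positive, and $A'\ge B$ on $[0,\tau]$.

Put $g_A=A-A'\ge0$ and $g_B=B'-B\ge0$. Both start at $y-x$. On $[0,\tau]$, convexity of $b$ gives
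$$\dot g_A=b(A'+g_A)-b(A')\ge b(B+g_A)-b(B),\qquad \dot g_B=b(B+g_B)-b(B).$$
So $g_B\le g_A$, with equality if $b=0$. Recall that $f$ is nondecreasing if $b\neq0$. Consequently,
$$f(B')-f(B)\le f(A'+g_B)-f(A')\le f(A)-f(A')\quad\text{on }[0,\tau].$$

From time $\tau$ on, let $A'$ copy the modes of $B$, and let $B'$ copy those of $A$. This exchange costs at most $K$. Afterwards $A'=B$ and $B'\le A$, with equality if $b=0$. Adding the costs of the two new strategies gives
$$v_1(x)+v_0(y)\le v_1(y)+v_0(x)+K\,\mathbb Ee^{-q\tau}.$$
Hence $\Delta(x)-\Delta(y)<K$, a contradiction. ∎

**Lemma 4.5.** *If $\Pi(0,\infty)=0$, then $y\in\mathcal D_0$ implies $(-\infty,y]\subset\mathcal D_0$. If $\Pi(-\infty,0)=0$, then $y\in\mathcal D_1$ implies $[y,\infty)\subset\mathcal D_1$.*

*Proof.* Let $\Pi(0,\infty)=0$ and $y\in\mathcal D_0$. By Lemma 4.4, $y<S:=\inf\mathcal D_1$. The minimum of $w_1$ over $[y,S]$ is attained at some $y'<S$. For finite $S$, this is because $w_1(S)\ge p_1>p_0\ge w_1(y)$. For $S=\infty$, it follows from Lemma 4.1(a). Lemma 4.2(i), applied at $y'$, now shows that $w_1\le w_1(y)\le p_0$ on $(-\infty,y]$.

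Start $U^0$ at $x<y$, and let $\rho$ be its first entry time into $\mathcal D_0$. There are no positive jumps, so $U^0\le y$ until $\rho$. Dynkin's formula, (4.3) and Lemma 3.1 give
$$v_1(x)+K_0=v_0(x)-\delta\,\mathbb E\int_0^\rho e^{-qt}\big(p_0-w_1(U^0_t)\big)dt\le v_0(x).$$
Thus $x\in\mathcal D_0$.

For the second claim, maximise $w_0$ over $[\sup\mathcal D_0,y]$. Lemma 4.2(ii) gives $w_0\ge p_1$ on $[y,\infty)$. Conclude with the second line of (4.3), applied along $U^1$. ∎

## 5. Optimality of the $(s^*,S^*)$ strategy

We return to the general models (F) and (R).

### 5.1. Convergence results

**Lemma 5.1.** *On an extension of the probability space there are regular models, indexed by $n$ and with the same $q,\delta,c,K_0,K_1$, that have the following properties.*

*(a) $\Pi_n\le\Pi$, and $\Pi_n$ is unimodal if $\Pi$ is.*

*(b) $\eta_n(t):=\sup_{r\le t}|X^n_r-X_r|\to0$ in $L^1$, and under every strategy $Z^n_t\le U^n_t\le U_t+2\eta_n(t)$.*

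*(c) $\sup_\pi|v^n_{i,\pi}(x)-v_{i,\pi}(x)|\to0$ locally uniformly in $x$, where $\pi$ ranges over strategies of finite cost.*

*Proof.* If $\Pi$ is unimodal, let $\Pi_n$ have density $\nu\wedge n$. Otherwise let $\Pi_n$ be the restriction of $\Pi$ to $\{|z|>1/n\}$. In both cases $\Pi_n$ is finite and $\int z^2(\Pi-\Pi_n)(dz)\to0$.

Attach independent marks to the jumps of $X$, and use them to select jumps with intensity $\Pi-\Pi_n$. Let $Y^n$ be their compensated sum. With an independent Brownian motion $W$, put $X^n=X-Y^n+W/n$. Doob's inequality gives $\mathbb E\eta_n(t)\le\varepsilon_n\sqrt t$, where $\varepsilon_n\to0$.

In (F), take $b_n=0$. In (R), let $b_n$ be the convolution of $(-nx-1)^+$ with a smooth symmetric probability density supported in $[-1/n,1/n]$. For a càdlàg path $Z$, let $\Lambda^n$ solve
$$\Lambda^n_t=\int_0^tb_n(Z_r+\Lambda^n_r)\,dr.$$
It increases only when $\Lambda^n<-Z$, so $0\le\Lambda^n\le L$. Since $b_n$ is nonincreasing, the map $Z\mapsto\Lambda^n$ is 1-Lipschitz in the supremum norm on $[0,t]$. So is the map $Z\mapsto L$. This proves (b).

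Suppose that $Z$ is continuous at $t$, and let $r<t$ and $a<-Z_r$. On an interval to the right of $r$ we have $\dot\Lambda^n\ge n(a-\Lambda^n)-1$, so $\liminf_n\Lambda^n_t\ge a$. Hence $\Lambda^n_t\to L_t$. For bounded $x$, the paths $x+\delta\int_0^\cdot I_r\,dr$ lie in a compact subset of $C[0,t]$. By the Lipschitz property, the convergence is uniform over them. Dominated convergence now gives, in both models,
$$\sup_\pi\mathbb E\int_0^\infty e^{-qt}|U^n_t-U_t|\,dt\to0\quad\text{locally uniformly in }x.\tag{5.1}$$

Finally, let $f_k$ be the largest $k$-Lipschitz minorant of $f$, mollified at scale $k^{-2}$. By (3.1), replacing $f$ by $f_k$ changes the costs by an amount that tends to zero, uniformly in $\pi$ and locally uniformly in $x$. Choose $n=n(k)\ge k$ so large that the quantity in (5.1) is at most $k^{-2}$ for $|x|\le k$. After relabelling, (c) follows. ∎

### 5.2. Proof of optimality

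Suppose that $\Pi$ is unimodal. By Lemmas 4.3 and 5.1, $\Delta$ is a limit of nondecreasing functions. So $\mathcal D_0=(-\infty,s^*]$ and $\mathcal D_1=[S^*,\infty)$, where either set may be empty or all of $\mathbb R$. Lemma 3.2 now gives the first main result.

**Theorem 5.1.** *Let $\Pi$ be unimodal. In both (F) and (R), the function $v_1-v_0$ is nondecreasing. With*
$$s^*=\sup\{v_1-v_0=-K_0\},\qquad S^*=\inf\{v_1-v_0=K_1\},$$
*the $(s^*,S^*)$ strategy is optimal from every initial state.*

For one-sided jumps, the law of the jumps plays no role.

**Theorem 5.2.** *The following hold in both (F) and (R).*

*(i) If $X$ has no positive jumps, some $(s^*,S^*)$ strategy is optimal from every state $(x,0)$ and from every state $(x,1)$ with $x\le S^*$.*

*(ii) If $X$ has no negative jumps, some $(s^*,S^*)$ strategy is optimal from every state $(x,1)$ and from every state $(x,0)$ with $x\ge s^*$.*

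*Proof.* *Step 1: the levels.* In the models of Lemma 5.1, put $s_n=\sup\mathcal D^n_0$ and $S_n=\inf\mathcal D^n_1$. By Lemma 4.4, $s_n\le S_n$. Along a subsequence, $(s_n,S_n)\to(s^*,S^*)$ in $[-\infty,\infty]^2$.

Since $\Delta^n\to\Delta$ locally uniformly, $s^*\in\mathcal D_0$ if $s^*$ is finite, and $S^*\in\mathcal D_1$ if $S^*$ is finite. By Lemma 4.5, $(-\infty,s^*]\subset\mathcal D_0$ in case (i), and $[S^*,\infty)\subset\mathcal D_1$ in case (ii). In (R), $\Delta$ is constant on $(-\infty,0]$, so we may and do replace a finite negative level by $0$.

Let $G$ be the set of states named in the theorem, and put $E_0=(-\infty,s^*]$ and $E_1=[S^*,\infty)$. In case (i), $U^1$ started at $x\le S^*$ can enter $E_1$ only at $S^*$. In case (ii), $U^0$ started at $x\ge s^*$ can enter $E_0$ only at $s^*$. So condition 2 of Lemma 3.2 holds.

*Step 2: waiting is optimal.* Fix $(x,i)$. Let $\pi_n$ be the optimal strategy of Lemma 3.2 in the $n$-th model, and let $\tau^n$ be its first switching time. Use $\pi_n$ in the original model. By Lemmas 3.1 and 5.1(c),
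$$\mathbb EM^i_{\tau^n}\le v_{i,\pi_n}(x)\to v_i(x).$$

For $t,\varepsilon>0$, let $\rho$ be the minimum of $t$ and the first time at which $U^i$ is within distance $\varepsilon$ of $E_i$. If $E_i$ is empty, let $\rho=t$. We claim that $\mathbb P(\tau^n<\rho)\to0$. This is trivial if $\rho=0$. Otherwise, consider the event $\{\tau^n<\rho\}$.

- For $i=0$, Lemma 5.1(b) gives $x+X^n_{\tau^n}\le s_n$. If $s^*$ is finite, no reflection occurs before $\rho$, so $x+X_{\tau^n}>s^*+\varepsilon$. Then $\eta_n(t)\ge s^*+\varepsilon-s_n$. If $s^*=-\infty$, use $s_n\to-\infty$ instead.
- For $i=1$, Lemma 5.1(b) gives $S_n\le U^1_{\tau^n}+2\eta_n(t)$. If $S^*$ is finite, then $2\eta_n(t)\ge S_n-S^*+\varepsilon$. If $S^*=\infty$, use $S_n\to\infty$ instead.

This proves the claim. Since $M^i$ is a submartingale with integrable supremum,
$$v_i(x)\le\mathbb EM^i_\rho=\lim_n\mathbb EM^i_{\rho\wedge\tau^n}\le\liminf_n\mathbb EM^i_{\tau^n}\le v_i(x).$$
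Let $\varepsilon\downarrow0$, using the quasi-left-continuity of $U^i$, and then let $t\to\infty$. This gives condition 1 of Lemma 3.2, and the theorem follows. ∎

**Remark 5.1.** Consider an M/G/1 workload with service speeds $r_0>r_1\ge0$. Take model (R), let $X_t$ be the input minus $r_0t$, and put $\delta=r_0-r_1$. Suppose that the server starts at the slow speed. Theorem 5.2(ii) says that it is optimal to speed up when the workload is at least $S^*$, and to slow down when it has fallen to $s^*$. This holds for every service time law with the moment required in Section 2.2. Similarly, Theorem 5.2(i) and Remark 2.1 cover production with backlog or lost sales and general demand sizes.

## 6. Counterexamples

Let $\mathbb E|X_1|<\infty$, and suppose that $T(x):=\Pi(-\infty,-x)$ is not convex on $(0,\infty)$. We construct a free model in which hysteresis fails.

### 6.1. Choice of the costs

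The function $T$ is nonincreasing and right-continuous. Put $\kappa(x,y)=(T(x)-T(y))/(y-x)$. There are $0<x_1<x_2$ such that $\kappa(x_1,x_2)<\sup_{y\ge x_2}\kappa(x_1,y)$. By upper semicontinuity, this supremum is attained at some $x_3>x_2$.

Now $\kappa(x_1,x_3)$ is a weighted mean of $\kappa(x_1,x_2)$ and $\kappa(x_2,x_3)$. So we may choose $\theta$ with $0<\kappa(x_1,x_3)<\theta<\kappa(x_2,x_3)$. Then $\Psi(x):=T(x)+\theta x$ satisfies
$$\Psi(x_1)<\inf_{y\ge x_2}\Psi(y),\qquad\Psi(x_3)<\Psi(x_2).\tag{6.1}$$
After moving $x_1$ and $x_3$ slightly to the right, we may assume that they are continuity points of $T$. Take
$$c=0,\qquad K_0=1,\qquad K_1=0,\qquad f(x)=\theta x^++q^2x^-.$$
Then $0\le v_1\le v_0$. Let $e_q$ be an independent exponential time with rate $q$, and define
$$\Psi_q(y)=\mathbb E\big[f(y+X_{e_q})\wedge q\big],\qquad m_q=\inf_{y\ge x_2}\Psi_q(y),\qquad\hat v=\limsup_{\delta\to\infty}v_0 .$$

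### 6.2. Bounds on the value functions

**Lemma 6.1.** *(i) For every $\delta$, $qv_0\ge\Psi_q$. Moreover,*
$$\liminf_{q\to\infty}\Psi_q(x_2)\ge\Psi(x_2),\qquad\liminf_{q\to\infty}m_q\ge\inf_{y\ge x_2}\Psi(y).$$

*(ii) For $y\le x$, $\limsup_{\delta\to\infty}v_1(y)\le\hat v(x)$.*

*(iii) At each continuity point $x>0$ of $T$, $\limsup_{q\to\infty}q\hat v(x)\le\Psi(x)$.*

*Proof.* (i) The first switch costs $e^{-q\tau_1}=\int_{\tau_1}^\infty qe^{-qt}dt$, which gives $q v_0\ge\Psi_q$. For $0<a\le y\le a'$,
$$\Psi_q(y)\ge q\,\mathbb P(X_{e_q}\le-a'-1/q)+\mathbb E\big[\theta(a+X_{e_q})^+\wedge q\big].$$
As $t\downarrow0$, $t^{-1}\mathbb P(X_t\in\cdot)\to\Pi$ vaguely away from the origin (Sato, 1999, Corollary 8.9). So the lower limit of the right side is at least $T(a')+\theta a$. Take $a=a'=x_2$ for the first limit. For the second, cover $[x_2,\infty)$ by finitely many short intervals and one distant half-line.

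(ii) Stay on for the time $t=(x-y)/\delta$, and then switch off. The stock is then $x+X_t$. The accrued cost tends to zero, and $v_0$ is Lipschitz uniformly in $\delta$.

(iii) From $(x,0)$, switch on at $\rho=\inf\{t:x+X_t<0\}$. We use (ii) and the reverse Fatou lemma, with the cost of staying off forever as the dominating function. This gives
$$\hat v(x)\le\frac\theta q\,\mathbb E|x+X_{e_q}|+(1+\hat v(x))\,\mathbb Ee^{-q\rho}.$$
Let $0<\varepsilon<x$. Choose a smooth function $\chi$ with values in $[0,1]$, equal to $1$ on $(-\infty,0]$ and to $0$ on $[\varepsilon,\infty)$. If $\mathcal L$ is the generator of $X$, Dynkin's formula gives
$$q\,\mathbb Ee^{-q\rho}\le\mathbb E(\mathcal L\chi)^+(x+X_{e_q})\longrightarrow\mathcal L\chi(x)\le T(x-\varepsilon).$$
Let $q\to\infty$ in the bound on $\hat v(x)$, and then let $\varepsilon\downarrow0$. ∎

**Theorem 6.1.** *Let $\mathbb E|X_1|<\infty$, and suppose that $\Pi$ is not unimodal. After adding a suitable drift to $X$, one can choose $q,\delta,K_0,K_1$ and a piecewise linear convex $f$ so that, in model (F) with $c=0$, no $(s,S)$ strategy is optimal from every initial state.*

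*Proof.* Changing the sign of the stock and exchanging the modes preserves the class of free models with $c=0$ and the class of $(s,S)$ strategies. It replaces $X_t$ by $-X_t-\delta t$. So we may assume that $T$ is not convex, and use the costs above. By (6.1) and Lemma 6.1, we can fix $q$ so large that
$$q\hat v(x_1)<m_q,\qquad q\hat v(x_3)<\Psi_q(x_2).\tag{6.2}$$
Suppose that for every $\delta$, some $(s_\delta,S_\delta)$ strategy is optimal from all states.

If $S_\delta\le x_2$ for arbitrarily large $\delta$, then $v_1(x_2)=v_0(x_2)\ge\Psi_q(x_2)/q$ for these $\delta$. Lemma 6.1(ii) gives $\Psi_q(x_2)\le q\hat v(x_3)$, contrary to (6.2).

Otherwise $S_\delta>x_2$ for all large $\delta$. From $(x_1,1)$, the strategy then switches off only at points where $qv_0\ge m_q$. Hence
$$v_0(x_1)\ge v_1(x_1)\ge m_q\int_0^\infty e^{-qt}\,\mathbb P\big(\theta(x_1+X_t+\delta t)\ge m_q\big)dt .$$
The right side tends to $m_q/q$ as $\delta\to\infty$, which again contradicts (6.2). ∎

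In particular, the restriction on the initial state in Theorem 5.2 cannot be dropped.

## 7. Conclusion

Comparing the slopes of the value functions with two unit prices determines the form of the optimal two-rate strategy under switching costs. In the free model, Theorems 5.1 and 6.1 give an exact answer: hysteresis is optimal from every state, for all rates and convex costs, if and only if the Lévy measure is unimodal about zero. Sufficiency extends to reflected models. For jumps of one sign, hysteresis is optimal for every jump law on a set of states that the strategy never leaves.

We have not treated the long-run average cost, more than two rates, or the necessity of unimodality in the reflected model.
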